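\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\df}{\mathsf{def}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[A short proof of the additive bound for rainbow cycles]
{A short proof of the additive bound in Aharoni's rainbow cycle conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aharoni conjectured that $n$ color classes on $n$ vertices, each with at
least $r$ edges, force a rainbow cycle of length at most $\lceil n/r\rceil$.
This would imply the Caccetta-H\"aggkvist conjecture. Hompe and Huynh proved
the bound $n/r+O(r^5\log^2 r)$, in a stronger form that also allows smaller
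color classes.

We give a short proof of this stronger form. It relies on no earlier theorem,
and it lowers the additive term to $O(r^2)$.
\end{abstract}

\maketitle

\section{Introduction}

All graphs and digraphs here are finite and loopless, and digraphs have no
repeated arcs. In 1978, Caccetta and H\"aggkvist predicted how short a
directed cycle is forced by a given minimum out-degree.

\begin{conjecture}[\cite{CH78}]\label{conj:ch}
If all $n$ vertices of a digraph have out-degree at least $r$, then some
directed cycle has length at most $\lceil n/r\rceil$.
\end{conjecture}

Chv\'atal and Szemer\'edi~\cite{CS83} proved this with an additive error of
$2500$, which Shen~\cite{Shen02} brought down to $73$.

An edge-colored graph is \emph{simple} if parallel edges always have
different colors. A \emph{rainbow} subgraph is one whose edges have pairwise
different colors, and two parallel edges count as a cycle of length $2$.
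Aharoni suggested a rainbow form of Conjecture~\ref{conj:ch}.

\begin{conjecture}[\cite{ADH19}]\label{conj:aharoni}
If a simple edge-colored graph has $n$ vertices and $n$ color classes, each
with at least $r$ edges, then some rainbow cycle has length at most
$\lceil n/r\rceil$.
\end{conjecture}

To recover Conjecture~\ref{conj:ch}, color each arc by its tail and forget
its direction; the rainbow cycles are then exactly the directed cycles.

DeVos et al.~\cite{DeVos21} settled Conjecture~\ref{conj:aharoni} for $r=2$.
Clinch, Goerner, Huynh and Illingworth~\cite{CGHI24} obtained the bound
$4n/9+7$ for $r=3$, and Hompe and Spirkl~\cite{HS22} reached the conjectured
conclusion when every class has at least $10^{11}r$ edges. Hompe and
Huynh~\cite{HH} then proved the conjecture up to an additive term depending
only on $r$. Their theorem permits classes with fewer than $r$ edges, at a
cost measured by the \emph{defect}
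\[
\df_r(G):=\sum_{K}\max\{0,\,r-|K|\},
\]
where $K$ runs over the color classes of $G$. Our purpose is to give a short
proof of that theorem, which appears as \cite[Theorem~1.7]{HH} with
$O(r^5\log^2 r)$ in place of $2340r^2$.

\begin{theorem}\label{thm:main}
Let $r\geq2$. If a simple edge-colored graph $G$ has $n$ vertices and $n$
color classes, each with between $2$ and $r$ edges, then some rainbow cycle
of $G$ has length at most
\[
\frac{n+\df_r(G)}{r}+2340r^2.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Let $r\geq1$. If a simple edge-colored graph has $n$ vertices and $n$ color
classes, each with at least $r$ edges, then some rainbow cycle has length at
most $n/r+2340r^2$.
\end{corollary}

\begin{proof}
Keep exactly $r$ edges of each color. For $r=1$ this leaves $n$ edges on $n$
vertices, and hence a cycle. For $r\geq2$ apply Theorem~\ref{thm:main} with
defect zero.
\end{proof}

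Recently, Hao, Lei, Liu and Xu~\cite{HLLX} showed that the additive term in
Corollary~\ref{cor:main} can be replaced by $5000$, a bound that we do not
recover. Their theorem does not treat the defect, and its proof builds on
\cite{Shen02}, \cite{DeVos21} and the construction in \cite[Section~5]{HH}.

Like Hompe and Huynh, we ask whether many or few vertices are `non-stars',
meaning that no color class is a star centered at them. Each case is
shortened by one observation.

When there are many non-stars, one wants to delete some of them and obtain a
rainbow subgraph with far more edges than vertices. The obstacle is that the
deletion may remove all the leaves of many stars, and in~\cite{HH} this leads
to a contraction argument and an induction on $G$. We instead delete the
center of each such star as well. This trades one color for one vertex, so it
costs nothing, and any given center is unlikely to be reached by the
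resulting cascade.

When there are few non-stars, the proof in~\cite{HH} grows a set of controlled
rainbow diameter around each of them, and applies a theorem of
Shen~\cite{Shen00} to what is left. We instead note that, unless there is a
short rainbow cycle, the stars form an acyclic digraph once $O(r^2)$ of them
are set aside. One pass through a topological order then finds the vertices
we need.

\subsection*{Paper Outline}
Section~\ref{sec:tools} proves an elementary bound for digraphs without short
cycles. Section~\ref{sec:setup} introduces the digraph of stars and the key
lemma. Sections~\ref{sec:many} and~\ref{sec:few} carry out the two arguments
just described. Ideas taken from earlier work are credited where they are
used, but every step is proved here.

\section{Preliminaries}\label{sec:tools}

A \emph{feedback vertex set} of a digraph is a set of vertices meeting every
directed cycle. The following bound is much weaker than what follows from a
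theorem of Seymour~\cite{Seymour95}, but it has a quick proof. The method of
cutting at a small distance layer and recursing is standard; Fox, Keevash and
Sudakov~\cite{FKS10} use it for feedback arc sets.

\begin{lemma}\label{lem:fvs}
Let $\ell$ be a positive integer. An $m$-vertex digraph with no directed
cycle of length less than $3\ell$ has a feedback vertex set of size at most
$(m/\ell)^2$.
\end{lemma}

\begin{proof}
We use induction on $m$. There is nothing to prove for an acyclic digraph, so
let $v$ lie on a directed cycle, and let $L_i$ be the set of vertices at
directed distance exactly $i$ from $v$. The predecessor of $v$ on the cycle
is at a finite distance of at least $3\ell-1$, so $L_0,\dots,L_{3\ell-1}$ are
nonempty. Choose $i$ with $\ell\leq i<2\ell$ and $|L_i|\leq m/\ell$. Let
$X=L_0\cup\dots\cup L_{i-1}$, and let $Y$ consist of all vertices outside
$X\cup L_i$. Each of $X$ and $Y$ has at least $\ell$ vertices, and so each
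has at most $m-\ell$.

No arc goes from $X$ to $Y$, so a directed cycle avoiding $L_i$ lies within
$X$ or within $Y$. By induction, there is a feedback vertex set of size at
most
\[
|L_i|+\frac{|X|^2+|Y|^2}{\ell^2}
\leq\frac{m}{\ell}+\frac{(m-\ell)m}{\ell^2}=\frac{m^2}{\ell^2}.\qedhere
\]
\end{proof}

The \emph{excess} of a graph $H$ is $|E(H)|-|V(H)|$. Lemma~\ref{lem:fvs} also
yields a weak form of the girth bound of Bollob\'as and
Szemer\'edi~\cite{BS02}.

\begin{corollary}\label{cor:excess}
Let $\ell$ be a positive integer. A graph $H$ with $m$ edges and no cycle of
length less than $3\ell$ has excess at most $(2m/\ell)^2$.
\end{corollary}

\begin{proof}
Since $3\ell>2$, there are no parallel edges in $H$. Form a digraph on the
$2m$ ordered pairs $(x,y)$ with $xy\in E(H)$, with an arc from $(x,y)$ to
$(y,z)$ whenever $z\neq x$. A directed cycle in it traces a closed walk in
$H$ that never immediately turns back. Such a walk contains a cycle, so its
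length is at least $3\ell$. By Lemma~\ref{lem:fvs}, some set of at most
$(2m/\ell)^2$ pairs meets every directed cycle. Every cycle of $H$ gives a
directed cycle, so deleting the corresponding edges from $H$ leaves a forest.
\end{proof}

\section{The Set-up}\label{sec:setup}

From now on, $G$, $n$ and $r$ are as in Theorem~\ref{thm:main}. A
\emph{center} of a color class is a vertex incident with all of its edges.
Each class contains two non-parallel edges, so it has at most one center.
As in~\cite{HH}, the centers of color classes are called \emph{star
vertices}, and $N$ denotes the set of all other vertices.

For each star vertex $v$, fix one class $K_v$ with center $v$. These $n-|N|$
classes are distinct, and we call the other $|N|$ classes \emph{spare}. Let
$D$ be the digraph on $V(G)$ with an arc $(v,x)$ for each star vertex $v$ and
each edge $vx\in K_v$. The \emph{sinks} of $D$, that is, its vertices of
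out-degree zero, are exactly the vertices in $N$. A star vertex $v$ has
out-degree $|K_v|\geq2$. Arcs with different tails come from different
classes, so every directed cycle of $D$ gives a rainbow cycle of $G$ of the
same length.

Our key lemma concerns acyclic digraphs. It grew out of
\cite[Lemma~3.1]{HH}, where two paths repeatedly jump as far as possible
along an ordering and are joined at a common neighbor. Here any number of
paths advance together.

\begin{lemma}\label{lem:key}
For every set $A$ of vertices of an acyclic digraph, there are a vertex set
$W\supseteq A$ and a set $Q$ of non-sinks such that
\begin{enumerate}
\item every non-sink in $W$ has an out-neighbor in $W$,
\item $|W|\leq|Q|+2|A|$, and
\item no two vertices of $Q$ have a common out-neighbor.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the vertices so that all arcs point forward. Starting with
$W=\emptyset$, scan the vertices in this order. At any moment, call a vertex
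\emph{waiting} if it is a non-sink in $W$ with no out-neighbor in $W$. When
$x$ is scanned, add it to $W$ exactly when one of the following holds:
\begin{itemize}
\item[(a)] $x\in A$;
\item[(b)] $x\notin A$, and $x$ has at least two waiting in-neighbors;
\item[(c)] $x\notin A$, $x$ has exactly one waiting in-neighbor $v$, and $x$
is the last out-neighbor of $v$.
\end{itemize}
In case (c), also put $v$ into the initially empty set $Q$.

If a vertex is still waiting when its last out-neighbor is scanned, then that
out-neighbor is added to $W$. So no vertex is waiting at the end, which
proves~(1).

When $x$ is added, its waiting in-neighbors stop waiting for good, and only
$x$ can start waiting. Hence the number of waiting vertices, initially zero,
rises by at most one in case (a), falls by at least one in case (b), and does
not rise in case (c). Case (a) occurs $|A|$ times, so case (b) occurs at most
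$|A|$ times. Case (c) occurs $|Q|$ times, and (2) follows.

Finally, each vertex of $Q$ is waiting whenever one of its out-neighbors
comes to be scanned, and it stops waiting through case (c). If two vertices
of $Q$ had a common out-neighbor $x$, then $x$ would be added through case
(a) or (b), and both would stop waiting at that step. This contradiction
proves~(3).
\end{proof}

\section{Many Non-Stars}\label{sec:many}

We show that a large set $N$ forces a rainbow subgraph of large excess.
Random vertex deletion has been used to create excess by Guo~\cite{Guo25},
among others. The count of four pairs per class below comes from
\cite[Claim~4.1]{HH}. We argue it as in \cite[Lemma~3.1]{HLLX}, and the
sampling probability $1/8$ also appears in that paper. The new ingredient is
that the deletion spreads to star vertices.

\begin{lemma}\label{lem:many}
Some rainbow subgraph of $G$ has excess at least $|N|/16$.
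\end{lemma}

\begin{proof}
Let $R$ contain each vertex of $N$ independently with probability $p=1/8$.
Start with $Z=R$, and as long as some star vertex outside $Z$ has all of its
out-neighbors in $Z$, add it to $Z$. At the end, $Z\cap N=R$, no arc of $D$
leaves $Z$, and every star vertex outside $Z$ has an out-neighbor outside
$Z$. We claim that
\begin{equation}\label{eq:one}
\Pr(v\in Z)\leq p^2\qquad\text{for every star vertex }v.
\end{equation}
Let $N_v$ be the set of sinks reachable from $v$ in $D$; this set does not
depend on $R$. Suppose that $v\in Z$. Then all vertices reachable from $v$
lie in $Z$, so $N_v\subseteq R$. Among the star vertices reachable from $v$,
including $v$ itself, take the one that entered $Z$ first. Its out-neighbors
are all sinks, and there are at least two of them, so $|N_v|\geq2$. Thus
$v\in Z$ requires both $|N_v|\geq2$ and $N_v\subseteq R$, which
proves~\eqref{eq:one}. It follows that
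\begin{equation}\label{eq:two}
\Pr(x\in Z\text{ and }y\in Z)\leq p^2\qquad
\text{for all distinct }x,y\in V(G),
\end{equation}
by independence if $x,y\in N$, and by~\eqref{eq:one} otherwise.

Call a spare class $K$ \emph{lost} if each of its edges has an end in $Z$.
For every vertex $x$,
\[
\Pr(x\in Z\text{ and $K$ is lost})\leq2p^2.
\]
Indeed, if $x$ is a center of $K$, this follows from~\eqref{eq:one}.
Otherwise some edge $yz\in K$ avoids $x$, and we apply~\eqref{eq:two} to
$x,y$ and to $x,z$. Summing over the two ends $x$ of one fixed edge of $K$
shows that $K$ is lost with probability at most $4p^2$.

Now build a rainbow subgraph $H$ with vertex set $V(G)\setminus Z$. Take one
edge of $K_v$ avoiding $Z$ for each star vertex $v\notin Z$, and one edge
avoiding $Z$ from each spare class that is not lost. If $s$ star vertices lie
outside $Z$ and $\lambda$ spare classes are lost, then $H$ has $s+|N|-|R|$
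vertices and $s+|N|-\lambda$ edges. Its excess $|R|-\lambda$ has expectation
at least $(p-4p^2)|N|=|N|/16$, so some choice of $R$ gives the required
subgraph.
\end{proof}

\section{Few Non-Stars}\label{sec:few}

The key lemma gives a short rainbow cycle whenever $N$ is small and $D$ is
nearly acyclic. As in \cite[Lemma~5.1]{HH}, the cycle is closed up using one
edge of each leftover color.

\begin{lemma}\label{lem:few}
If $S$ is a feedback vertex set of $D$, then some rainbow cycle of $G$ has
length at most
\[
\frac{n+\df_r(G)}{r}+4|N\cup S|.
\]
\end{lemma}

\begin{proof}
Deleting all arcs with tail in $S$ turns $D$ into an acyclic digraph $D'$
whose set of sinks is $T:=N\cup S$. In particular, $T\neq\emptyset$. Exactly
$|T|$ color classes are not of the form $K_v$ with $v\notin T$. Let $F$
consist of one edge from each of them, and let $A$ be the set of ends of
these edges, so that $0<|A|\leq2|T|$.

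Apply Lemma~\ref{lem:key} to $D'$ and $A$, obtaining $W$ and $Q$. By~(1), for
each $v\in W\setminus T$ we can choose an edge of $K_v$ with both ends in
$W$. Together with $F$, these edges form a rainbow graph on $W$ with
$|W\setminus T|+|T|\geq|W|$ edges. This graph contains a cycle, and by~(2)
its length is at most $|W|\leq|Q|+4|T|$. Finally, (3) gives
$\sum_{v\in Q}|K_v|\leq n$, and therefore
\[
r|Q|=\sum_{v\in Q}|K_v|+\sum_{v\in Q}(r-|K_v|)\leq n+\df_r(G).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell=\lceil n/(3r)\rceil$, so that $n/\ell\leq3r$ and $3\ell<n/r+3$. We
may assume that $G$ has no rainbow cycle of length less than $3\ell$. Then
$D$ has no directed cycle of length less than $3\ell$, and
Lemma~\ref{lem:fvs} gives a feedback vertex set $S$ of $D$ with
$|S|\leq9r^2$. A rainbow subgraph of $G$ has at most $n$ edges, so by
Corollary~\ref{cor:excess} its excess is at most $36r^2$. Hence
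$|N|\leq576r^2$ by Lemma~\ref{lem:many}. Since
$4(576r^2+9r^2)=2340r^2$, the theorem follows from Lemma~\ref{lem:few}.
\end{proof}

\end{document}
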